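# The binary entropy loss without unitary invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çakmak, Müller and Fleury proved that removing antennas from a MIMO channel with Haar singular vectors causes a rate loss given by the binary entropy function. We determine which deterministic channels obey this law when the antennas are removed at random. We replace the Haar hypothesis by a necessary and sufficient fourth-moment condition. At infinite SNR we prove the law under a coherence condition with optimal logarithmic exponent, and we determine the order of the error. We also find the limits of the extreme eigenvalues, which answers two questions listed as open by Kunisky.

## 1. Setting and previous results

Let $H$ be an $n\times T$ complex channel matrix of rank $T$. We keep a uniformly random set $S$ of $m$ receive antennas. Put
$$\phi=T/n,\quad \beta=m/n,\quad U=H(H^*H)^{-1/2},\quad P=UU^*,\quad A_S=U^*D_SU,$$
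where $D_S$ is the coordinate projection onto $S$. Except in Theorem 6, we assume $a\le\phi\le\beta\le1-a$ for a fixed $a>0$. Constants $c,C>0$ depend only on fixed parameters. In limit statements, $\phi\to\phi_0$ and $\beta\to\beta_0$. Logarithms are natural, and $h$ is the binary entropy function.

For $0\le t\le1$ define
$$L_t(S)=-\log\det\big(tI+(1-t)A_S\big).$$
The loss of mutual information at SNR $\gamma$ is $\log\det(N+I)-\log\det(N+A_S)$, where $N=(\gamma H^*H)^{-1}$. This decreases in $N$, because $A_S\preceq I$. It therefore lies between the values of $L_t$ at $t=1/(1+\gamma\lambda)$ for the two extreme eigenvalues $\lambda$ of $H^*H$. Its supremum over all SNRs is $L_0$.

The *binary entropy law* of Çakmak, Müller and Fleury [5, Theorem 2 and Corollary 1] says that, for Haar distributed $P$,
$$L_0/n\to\mathcal E:=h(\phi_0)-\beta_0h(\phi_0/\beta_0)\quad\text{almost surely.}\tag{1}$$

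The strongest related results known to me are the following.

* **Invariant channels.** Rouault [15] obtained fluctuations and large deviations of this determinant. Chen, Goldsmith and Eldar [6] showed that Gaussian matrices attain $\mathcal E$ uniformly over $S$ at suitable high SNR.
* **Arbitrary channels.** The worst subset loses asymptotically at least $n\mathcal E$ [6], and the best subset loses at most that much [7]. These results do not determine the loss of a typical subset.
* **Structured channels.** For Haar $P$, the spectral distribution of $A_S$ tends to Wachter's law [18]. Haikin, Zamir and Gavish [9] conjectured the same for equiangular tight frames (ETFs). After [1, 8, 12], Kunisky [10] proved this whenever all entries of $P-\phi I$ are at most $n^{-1/2+o(1)}$ in modulus. This condition is sufficient but not necessary, and weak convergence does not control $L_0$.
* **Extreme eigenvalues.** Their limits for Paley ETFs, random Fourier frames and similar ensembles are Open Problems 2 and 5 of [10].

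## 2. New results

For a Hermitian matrix $X$ put
$$F_1(X)=\sum_iX_{ii}^2,\qquad F_2(X)=\sum_{i,j}|X_{ij}|^4,\qquad F=F_1+F_2 .$$
Define
$$\mathcal D=F(P-\phi I),\qquad \delta=\mathcal D/n,\qquad \mu=\max_{i,j}|(P-\phi I)_{ij}| .$$
Since $\|P-\phi I\|_{HS}^2=n\phi(1-\phi)$, we have $c\le\mathcal D\le\min(n/2,\,2n\mu^2)$. An ETF has $\mu=O(n^{-1/2})$ and $\mathcal D=O(1)$.

The benchmark $b_t$ depends only on the dimensions and on $t$:
$$e^{-b_t}=\binom nT^{-1}\sum_jt^j\binom m{T-j}\binom{n-m}j,\qquad b_0=\log\frac{\binom nT}{\binom mT}.$$
The $j$th term is at most $(tT(n-m))^j/j!^2$ times the zeroth. Together with Stirling's formula, this gives
$$b_0-n\sqrt t\le b_t\le b_0,\qquad b_0/n\to\mathcal E.\tag{2}$$

**Theorem 1.** The following hold for every $H$, including in the square case $m=T$.

(a) There is $c_0=c_0(a)\in(0,1/4]$ such that, for $0<t\le1/2$ and $x>0$,
$$0\le\mathbb EL_t-b_t\le Cn\delta^{c_0}\log(1/t),\qquad \mathbb P(|L_t-\mathbb EL_t|\ge x)\le2e^{-x^2/(2n\log^2(1/t))}.$$

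(b) For $0\le t\le1/2$,
$$\mathbb P(L_t\le b_t+c\delta^2n)\le Ce^{-c\delta^2n}.$$

**Corollary 2 (characterization).** The following are equivalent.

1. $\mathcal D=o(n)$.
2. $L_{t_n}/n\to\mathcal E$ in probability for some sequence $t_n\to0$.
3. The spectral distribution of $A_S$ tends to Wachter's law in probability.

When they hold, $L_{t_n}/n\to\mathcal E$ almost surely whenever $t_n\to0$ and $\log(1/t_n)=o(\delta^{-c_0})$.

For ETFs this allows SNRs as large as $\exp(n^c)$, even in the square case. A polynomially small scattering term removes the restriction on the SNR.

**Corollary 3.** Fix $K\ge1$ and $0<\eta<1$. Let $H=U_0+n^{-K}Z$, where $U_0^*U_0=I$, $F(U_0U_0^*-\phi I)\le n^{1-\eta}$, and $Z$ has independent standard complex Gaussian entries. Then (1) holds, including when $m=T$.

Taking $U_0$ Haar recovers the law of [5]. The next theorem needs no randomness in $H$.

**Theorem 4 (infinite SNR).** Fix $\eta>0$. Suppose that $\beta\ge\phi+a$, that $\mu\le(\log n)^{-1-\eta}$, and that $n$ is large. Remove the antennas in uniformly random order. There is an event $\Omega$ with $\mathbb P(\Omega^c)\le\exp(-(\log n)^{1+\eta/5})$ on which $|L_0-b_0|\le n/\sqrt{\log n}$. In particular, (1) holds. Moreover,
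$$c\mathcal D-C\le\mathbb E[L_0-b_0;\Omega]\le\mathbb E[|L_0-b_0|;\Omega]\le C\mathcal D .$$

Thus in this range every ETF has total loss $\log\big(\binom nT/\binom mT\big)+O(1)$ in probability.

The coherence hypothesis is that of the Bourgain–Tzafriri paving theorem [4], which concerns sufficiently small sampling rates. Theorem 4 applies for all $\beta_0>\phi_0$. Neither of its two hypotheses can be dropped, and the exponent $1$ is optimal.

**Proposition 5.** In each of the following cases there are channels with $\mathbb P(L_0=\infty)\to1$:

(a) $\phi=1/2$, $\beta=3/4$ and $\mu\le1/\log n$;

(b) $\phi=\beta=1/2$ and $\mu\le n^{-1/2}$.

Finally, put $\lambda_\pm(\phi,\beta)=\big(\sqrt{\beta(1-\phi)}\pm\sqrt{\phi(1-\beta)}\big)^2$.

**Theorem 6 (extreme eigenvalues).** Let $\phi_0,\beta_0\in(0,1)$ be arbitrary, and suppose $\log(1/\mu)/(\log\log n)^2\to\infty$. Then, almost surely:

* the largest eigenvalue of $A_S$ tends to $\lambda_+(\phi_0,\beta_0)$ if $\phi_0+\beta_0<1$, and to $1$ otherwise;
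* its $\min(m,T)$-th largest eigenvalue tends to $\lambda_-(\phi_0,\beta_0)$.

For $m\ge T$ this gives $H^*D_SH\succeq(\lambda_--o(1))H^*H$ with the best constant, so it bounds the loss in every input direction.

Theorem 6 covers all ETFs. By Hoeffding's inequality, it also covers $T$ random columns of any unitary matrix with entries $O(n^{-\eta})$. These include the ensembles named in Problems 2 and 5 of [10]. For example, a random $\phi n\times\phi n$ submatrix of the unitary DFT matrix, with $\phi<1/2$, has limiting norm $2\sqrt{\phi(1-\phi)}$. This norm was studied numerically in [16].

I do not determine whether (1) holds at $t=0$ and $m=T$ for every unperturbed ETF.

## 3. The characterization

### 3.1. Rank-one updates

Let $X$ be Hermitian with $\|X\|\le1$ and columns $x_k$. The gradients of $F_1$ and $F_2$ are $\Gamma_1=2\operatorname{diag}X$ and $\Gamma_2=(4|X_{ij}|^2X_{ij})$. They satisfy $\|\Gamma_j\|_{HS}^2\le16F_j(X)$. Put $\Gamma=\Gamma_1+\Gamma_2$ and, for Hermitian $E$,
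$$R(E)=\sum_iE_{ii}^2+\sum_{i,j}\big(|X_{ij}|^2|E_{ij}|^2+|E_{ij}|^4\big).$$

**Lemma 7.**

(i) $F(X+E)\le F(X)+\operatorname{tr}\Gamma E+CR(E)$.

(ii) $\sum_kR(x_kx_k^*)\le3F_2(X)$.

(iii) $F(X\pm vv^*)\le F(X)+C$ if $\|v\|\le1$.

*Proof.* Part (i) follows by expanding each entry.

The matrix $Q=(|X_{ij}|^2)$ has row sums at most $1$, so $\|Q\|\le1$. The three sums in (ii) are $F_2$, $\operatorname{tr}Q^3$ and $\sum_k(\sum_i|X_{ik}|^4)^2$. Each is at most $\operatorname{tr}Q^2=F_2$.

For (iii), row sums give $\|\Gamma\|\le6$, and $R(vv^*)\le3$. ∎

### 3.2. An entropy bound

Let $\Pi(B)=\det P_{B,B}$ be the determinantal probability measure on $T$-subsets. We use two standard facts [11].

* The inclusion probabilities of $\Pi$ are the principal minors of $P$.
* After conditioning on whether $k\in B$, the other coordinates are again determinantal, with a projection kernel. This kernel is the restriction of $P+sPe_ke_k^*P$, where $s=-1/P_{kk}$ if $k\in B$ and $s=1/(1-P_{kk})$ otherwise.

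**Lemma 8.** The relative entropy of $\Pi$ with respect to the uniform measure on $T$-subsets is at most $Cn\delta^c$.

*Proof.* Reveal the coordinates of $B$ in random order, as in [13]. When $r$ coordinates remain, let $P^{(r)}$ be their conditional kernel, and put $X=X^{(r)}=P^{(r)}-\phi I$. Revealing $k$ replaces $X$ by a restriction of $X+sx_kx_k^*$. Restriction can only decrease $F$.

If $|X_{kk}|\le a/2$, then $\mathbb Es=0$ and $|s|\le2/a$. The expected increase of $F$ is then at most $CR(x_kx_k^*)$.

There are at most $CF(X)$ other indices $k$. For these, the off-diagonal part of $x_k$ has squared norm $P^{(r)}_{kk}(1-P^{(r)}_{kk})\le1/|s|$. Lemma 7(iii) bounds the increase by $C$.

Averaging over $k$ gives $\mathbb EF(X^{(r-1)})\le(1+C_1/r)\,\mathbb EF(X^{(r)})$. Hence $\mathbb EF(X^{(r)})\le\mathcal D(n/r)^{C_1}$.

The required relative entropy is at most that with respect to $\mathrm{Bernoulli}(\phi)^{\otimes n}$. By the chain rule and the inequality $\mathrm{KL}\le\chi^2$, the latter is at most
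$$C\sum_{r=1}^n\frac{\mathbb EF_1(X^{(r)})}r\le C\sum_{r=1}^n\min\{1,\delta(n/r)^{C_1+1}\}\le Cn\delta^{1/(C_1+2)}.\qquad∎$$

### 3.3. Proof of Theorem 1

Let $\nu$ be uniform on $m$-subsets. The Cauchy–Binet formula gives
$$e^{-L_t(S)}=\sum_B\Pi(B)\,t^{|B\setminus S|}.\tag{3}$$
Hence $\mathbb Ee^{-L_t}=e^{-b_t}$, an averaging identity of the kind used in [6, 7]. Consider the joint law
$$\Pi(B)\,\nu(S)\,e^{b_t}t^{|B\setminus S|}.\tag{4}$$
Its marginals are $\Pi$ and $\nu_t:=e^{b_t-L_t}\nu$.

**Part (a).** Jensen's inequality gives $\mathbb EL_t\ge b_t$. By (3), exchanging one element of $S$ changes $L_t$ by at most $\ell=\log(1/t)$. Revealing the elements of $S$ one at a time gives Azuma's bound
$$\mathbb Ee^{z(L_t-\mathbb EL_t)}\le e^{z^2n\ell^2/2}\qquad(z\in\mathbb R).$$
This proves the tail estimate. By the variational formula for entropy (the transport argument of Marton and Bobkov–Götze), it also gives
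$$\mathbb E_\nu L_t\le\mathbb E_{\nu_t}L_t+\ell\sqrt{2n\,\mathrm{KL}(\nu_t\|\nu)}.$$
Here $\mathbb E_{\nu_t}L_t=b_t-\mathrm{KL}(\nu_t\|\nu)\le b_t$. The Markov kernel from $B$ to $S$ in (4) maps the uniform measure to $\nu$. Data processing and Lemma 8 therefore give $\mathrm{KL}(\nu_t\|\nu)\le Cn\delta^c$, which proves (a).

**Part (b).** We construct a statistic that distinguishes $\nu_t$ from $\nu$. Write $X=P-\phi I$ and $s_i=1_{i\in S}-\beta$.

Under (4), $J=|B\cap S|$ is independent of $B$. Given $(B,J)$, the set $S$ consists of independent uniform subsets of $B$ and $B^c$, of sizes $J$ and $m-J$. Put $\rho=J/T-(m-J)/(n-T)$. Then
$$\mathbb E[s_i\mid B,J]=\rho\,(1_{i\in B}-\phi),$$
and the conditional covariances of distinct coordinates are $O(1/n)$. With $\rho_j=\mathbb E\rho^j$, it follows that, for $i\ne l$,
$$\mathbb E_{\nu_t}s_i=\rho_1X_{ii},\qquad \mathbb E_{\nu_t}s_is_l=\rho_2(X_{ii}X_{ll}-|X_{il}|^2)+O(1/n).$$

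Fix $B$, $i\in B$ and $l\notin B$. Exchanging $i$ and $l$ shows that $\rho_1=(1-t)\,\mathbb P(i\in S,\,l\notin S\mid B)$. Conditional on $J$, this probability increases with $J$, and so does the weight $t^{T-J}$. The probability is therefore at least its value under $\nu$. This gives $\rho_1\ge\beta(1-\beta)/2$.

Define
$$f(S)=\frac2{\rho_1}\sum_iX_{ii}s_i-\sum_{i\ne l}|X_{il}|^2s_is_l .$$
The matrix $(|X_{il}|^2)$ has row sums at most $1$, and $\rho_1^2\le\rho_2\le1$. Hence $f$ is $C$-Lipschitz for the Hamming distance, $|\mathbb E_\nu f|\le C$, and
$$\mathbb E_{\nu_t}f\ge F_1(X)+\rho_1^2\sum_{i\ne l}|X_{il}|^4-C\ge c_1\mathcal D-C.$$

For $t>0$, $\nu_t(S)$ is proportional to $\det(tI+(1-t)P)_{S,S}$. So $\nu_t$ is a determinantal measure conditioned on its size, and is strongly Rayleigh [2]. This includes $\nu=\nu_1$, and it extends to $t=0$ by taking a limit. For a strongly Rayleigh measure on $m$-sets, a 1-Lipschitz function exceeds its mean by $x$ with probability at most $e^{-x^2/(8m)}$ [14].

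We may assume that $\mathcal D$ exceeds a large constant, since otherwise (b) is trivial. The event $\mathcal A=\{f\le c_1\mathcal D/2\}$ then satisfies $\nu(\mathcal A^c)\le e^{-c_2\delta^2n}$ and $\nu_t(\mathcal A)\le e^{-c_2\delta^2n}$. Finally,
$$\nu(L_t\le b_t+x)\le\nu(\mathcal A^c)+e^x\nu_t(\mathcal A).$$
Take $x=c_2\delta^2n/2$. ∎

### 3.4. The corollaries

We use the standard fact that a Haar projection has $\mu\le n^{-1/3}$, except with probability summable in $n$.

*Proof of Corollary 2.* Theorem 1 and (2) give the equivalence of 1 and 2; for one direction take $t_n=\delta$. Since $\delta\ge c/n$ and $c_0\le1/4$, the tail bounds needed for the last assertion are summable.

Next apply Theorem 1(a) to Haar projections. For fixed $t\in(0,1/2]$, it shows that $b_t/T$ tends to the integral of $-\log(t+(1-t)x)$ against Wachter's law. These integrals determine a probability measure on $[0,1]$: they are analytic in $t>0$, and their derivatives at $t=1$ give all moments. Thus 1 implies 3 by Theorem 1(a) and compactness. Conversely, 3 implies 1 by Theorem 1(b) with $t=1/2$. ∎

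*Proof of Corollary 3.* Except with exponentially small probability, $\|Z\|\le3\sqrt n$. Then $\|P-U_0U_0^*\|_{HS}\le C$, so $\mathcal D\le Cn^{1-\eta}$.

Take $T$ of the retained rows. Each is within distance $x$ of the span of the others with probability at most $x^2n^{2K}$. Choose $x=n^{-K-3/2}$. With probability at least $1-n^{-2}$, the least singular value of these rows is at least $n^{-K-2}$. Hence $\lambda_{\min}(A_S)\ge n^{-2K-5}$ for large $n$.

For $t=n^{-2K-6}$ we obtain $0\le L_0-L_t\le Tt/\lambda_{\min}(A_S)\le1$. Now apply Theorem 1(a) conditionally on $H$, then (2) and Borel–Cantelli. ∎

## 4. Infinite SNR

### 4.1. The deletion process

When $r$ antennas remain, let $P^{(r)}$ now denote the $r\times r$ projection onto the column space of the remaining channel. Put $\alpha=\alpha_r=T/r\le1-a$ and $X=X^{(r)}=P^{(r)}-\alpha I$. As long as the rank is $T$,
$$\operatorname{tr}X=0,\qquad \|X\|\le1,\qquad X^2=(1-2\alpha)X+\alpha(1-\alpha)I.$$

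Deleting antenna $k$ multiplies $\det A_S$ by $1-\alpha-X_{kk}$. If this factor is nonzero, the Sherman–Morrison formula shows that $X'=X^{(r-1)}$ is $X+E_k$ with row and column $k$ removed, where
$$E_k=c_kx_kx_k^*-\frac\alpha{r-1}I,\qquad c_k=\frac1{1-\alpha-X_{kk}}.$$
Suppose that all $|X_{kk}|\le a/4$. Then $1\le c_k\le2/a$, and the formula for $X^2$ gives
$$\sum_kE_k=\frac{1-2\alpha}{1-\alpha}X+X\Delta X-\frac\alpha{r-1}I,\tag{5}$$
where $\Delta$ is diagonal and $|\Delta_{kk}|\le C|X_{kk}|$.

### 4.2. The entries stay small

Fix an even integer $d\ge4+4/\eta$. Put $\theta=(\log n)^{-1-\eta/2}$, and for $z\in\mathbb C$ put
$$\psi(z)=\frac{|z|^d}{1+|z|^{d-2}},\qquad \omega(z)=\min(1,|z|^{d-2}).$$
Then $\psi\asymp|z|^2\omega$, the real gradient $\psi'\in\mathbb C$ is $O(|z|\omega)$, and the Hessian is $O(\omega)$. Comparing $|y|$ with $|z|$ gives
$$|\psi'(z)|^2\le C\psi(z),\qquad |\psi'(z)||y|+\omega(z)|y|^2\le C(\psi(z)+\psi(y)).\tag{6}$$
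Taylor's theorem gives
$$\psi(z+u)\le\psi(z)+\operatorname{Re}\big(\overline{\psi'(z)}u\big)+C\big(\omega(z)|u|^2+\psi(u)\big).\tag{7}$$

Assign to column $i$ the potential $\Phi_i=\sum_j\psi(X_{ji}/\theta)$. Initially $\Phi_i\le\mu^{d-2}\theta^{-d}\le1$.

**Lemma 9.** Let $n$ be large and $m<r\le n$. Suppose that all $\Phi_j\le M$, where $1\le M\le(\log n)^{1+\eta/3}$. After deleting a uniformly random remaining antenna $k$, the new potentials satisfy
$$\mathbb E\big[e^{\Phi_i'}1_{k\ne i}\big]\le e^{\Phi_i+C_2M/n}.$$

*Proof.* We have $\theta M=o(1)$ and $\max|X_{jl}|\le C\theta\sqrt M=o(1)$, so (5) applies. Put
$$v=x_i/\theta,\qquad w_j=\psi'(v_j),\qquad g_k=w^*x_k,\qquad \kappa=\frac{\alpha}{(r-1)\theta}.$$
By (6) and $\|X\|\le1$,
$$|g_k|\le C\theta M,\qquad \sum_k|g_k|^2\le\|w\|^2\le CM.\tag{8}$$

Column $i$ of $(X+E_k)/\theta$ is $v+c_kX_{ki}x_k/\theta-\kappa e_i$. For $k\ne i$, its $k$th entry is $v_k(1+c_kX_{kk})$, and this entry is removed. Thus (6) and (7) give, for $k\neq i$,
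$$\Phi_i'-\Phi_i\le\zeta_k-c\psi(v_k),$$
where for every $k$ we define
$$\zeta_k=\theta^{-1}\operatorname{Re}(w^*E_ke_i)+C(M|X_{ki}|^2+\kappa^2).$$
These numbers satisfy
$$|\zeta_k|\le C\big(|v_k||g_k|+M|X_{ki}|^2+\kappa\sqrt M\big).\tag{9}$$
By (8), the right side is at most $C\theta M(|v_k|+|v_k|^2)+o(1)=o(1)(1+\psi(v_k))$. The removed entry therefore compensates for any large jump:
$$\Phi_i'-\Phi_i\le\min(\zeta_k,1).$$

By (5) and (8),
$$\sum_k\zeta_k\le C|w^*v|+\theta^{-1}\|w\|\|\Delta\|+\kappa\|w\|+CM\le CM.$$
Since $|v_k|^2\le1+2\psi(v_k)$, we also have
$$\sum_k|v_k|^2|g_k|^2\le CM+CM(\theta M)^2,\qquad M^2\sum_k|X_{ki}|^4\le CM(\theta M)^2.$$
So (9) gives $\sum_k\zeta_k^2\le CM$. Now use $e^z\le1+z+z^2$ for $z\le1$, and $r\ge an$. ∎

Put
$$M_r=(\log n)^{1+\eta/4}e^{C_2(n-r)/n},\qquad W_r=\sum_ie^{\Phi_i-M_r},$$
where the sum is over the remaining antennas. By Lemma 9, the process $W_n,W_{n-1},\dots,W_m$, stopped when it first exceeds $1$, is a nonnegative supermartingale.

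Let $\Omega_r=\{W_s\le1\text{ for all }s\ge r\}$ and $\Omega=\Omega_m$. The maximal inequality gives $\mathbb P(\Omega^c)\le ne^{1-M_n}$, which implies the bound in Theorem 4. On $\Omega_r$, all entries of $X^{(r)}$ are $o((\log n)^{-1/2})$, and the next deletion preserves the rank.

### 4.3. Completion of the proof of Theorem 4

Let $k_r$ be the antenna deleted when $r$ remain. Define
$$y_r=1_{\Omega_r}\frac{X^{(r)}_{k_rk_r}}{1-\alpha_r},\qquad \Xi=-\sum_{r=m+1}^n\log(1-y_r),\qquad V=\sum_{r=m+1}^n\mathbb Ey_r^2.$$
We always have $|\Xi|\le n/\sqrt{\log n}$. Since $\prod_{r>m}(1-\alpha_r)=e^{-b_0}$, we have $\Xi=L_0-b_0$ on $\Omega$.

The $y_r$ are martingale differences, because $\operatorname{tr}X^{(r)}=0$. Also $y+y^2/4\le-\log(1-y)\le y+y^2$ for $|y|\le1/2$. Hence $\mathbb E\Xi\ge V/4$ and $\mathbb E|\Xi|\le\sqrt V+V$. As $\mathcal D\ge c$, it remains to show that
$$c\mathcal D-C\le V\le C\mathcal D.\tag{10}$$

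Work on $\Omega_r$, and write $F_j=F_j(X)$. We have $\operatorname{tr}\Gamma_1X=2F_1$, $\operatorname{tr}\Gamma_2X=4F_2$ and $\|\Delta\|_{HS}^2\le CF_1$. So (5) gives
$$\Big|\sum_k\operatorname{tr}\Gamma_1E_k\Big|\le C(F_1+1),\qquad \Big|\sum_k\operatorname{tr}\Gamma_2E_k\Big|\le C(F+1).$$
Lemma 7(ii) and $1\le c_k\le C$ give
$$\sum_kR(E_k)\le C(F+1),\qquad \sum_{k,i}(E_k)_{ii}^2\ge F_2/2-C.$$
Summed over $k$, removing row and column $k$ decreases $F_j(X+E_k)$ by at most $C(F_j+1)$.

Now apply Lemma 7(i) to $F$, convexity to $F_2$, and exact expansion to $F_1$. Averaging over $k$, we obtain
$$\begin{aligned}
\mathbb EF(X')&\le F+C(F+1)/n,\\
\mathbb EF_2(X')&\ge F_2-C(F+1)/n,\\
\mathbb EF_1(X')&\ge F_1+(cF_2-CF_1-C)/n.
\end{aligned}$$
The same recursions hold for $f_j(r)=\mathbb E[F_j(X^{(r)});\Omega_r]$, since stopping costs at most $n\mathbb P(\Omega^c)\le1/n$ per step.

The first recursion gives $f_1(r)+f_2(r)\le C\mathcal D$ for all $r$. Since $V\asymp n^{-1}\sum_{r>m}f_1(r)$, the upper bound in (10) follows.

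If $f_1(n)\ge\mathcal D/2$, the third recursion gives $f_1(r)\ge c\mathcal D-C$ for all $r$. Otherwise $f_2(n)\ge\mathcal D/2$. For a small constant $\varepsilon\le a$, the second recursion then gives $f_2(r)\ge\mathcal D/4$ when $n-r\le\varepsilon n$. The third gives $f_1(r)\ge c\mathcal D-C$ when $\varepsilon n/2\le n-r\le\varepsilon n$. In both cases the lower bound in (10) follows. ∎

### 4.4. Proof of Proposition 5

We use the classical Dirac comb example. Let $k=2^s$, and index a matrix by $\mathbb F_2^s\times\mathbb F_2^s$:
$$W_{(x,y),(x',y')}=k^{-1}(-1)^{x\cdot y'+y\cdot x'}.$$
This matrix is symmetric and orthogonal, and it fixes the indicator of the $k$-element set $\{y=0\}$. Let $P$ be the direct sum of $N$ copies of $\frac12(I+W)\oplus\frac12(I-W)$. Then $n=2Nk^2$, $\phi=1/2$ and $\mu=1/(2k)$.

(a) Take $N=6^k$. Then $\mu\le1/\log n$ for large $k$. The range of $P$ contains $N$ vectors with disjoint supports of size $k$. We can couple $S^c$ so that it contains a Bernoulli$(1/5)$ subset with probability tending to one. That subset contains one of the supports with probability $1-(1-5^{-k})^N\to1$. In that case $A_S$ is singular.

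(b) Take $N=1$. The matrix $A_S$ is singular unless $S$ meets the first block in exactly as many coordinates as the rank of that block. This hypergeometric event has probability $O(n^{-1/2})$. ∎

## 5. Proof of Theorem 6

### 5.1. Reduction

The claim about the lower edge follows from the claim about the largest eigenvalue. If $m\ge T$, use $A_S=I-A_{S^c}$. If $m<T$, use $P_{S,S}=I-(I-P)_{S,S}$, together with the fact that $P_{S,S}$ and $A_S$ have the same nonzero eigenvalues. In both cases the relevant identity is
$$\lambda_-(\phi,\beta)=1-\lambda_+(\phi,1-\beta)=1-\lambda_+(1-\phi,\beta).$$

The largest eigenvalue is monotone in $S$, and its claimed limit is continuous in $\beta_0$. By sandwiching $S$ between Bernoulli subsets, it suffices to treat
$$A=U^*DU=\sum_k\xi_ku_ku_k^*,\qquad D=\operatorname{diag}(\xi_k),\qquad u_k=U^*e_k,$$
where the $\xi_k$ are independent Bernoulli$(\beta)$ variables and $\beta<1-\phi_0$ is fixed. Below, $\lambda_\pm=\lambda_\pm(\phi,\beta)$ with $\phi=T/n$. All estimates are uniform for $\phi$ near $\phi_0$.

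### 5.2. An entrywise estimate

Put $X=P-\phi I$, $Y=D-\beta I$, $N_j=X(YX)^j$ and $q=(\log n)^2$. We claim that, with probability at least $1-e^{-q}$,
$$\max_{i,l}|(N_j)_{il}|\le\mu(C\log n)^{j+1}\quad\text{for all }j\ge0.\tag{11}$$

For $|w|=\varrho\le1/4$ let
$$G=\sum_jw^jN_j=(I-wXY)^{-1}X,\qquad \Lambda=\max_{i,l}|G_{il}|.$$
Then $\|G\|\le2$. By Sherman–Morrison, flipping $\xi_k$ changes $G_{il}$ by at most $2\varrho|G_{ik}||G_{kl}|$. The sum of the squares of these changes is at most $C\varrho^2\Lambda^2$.

For a function $Z$ of independent bits, [3, Theorem 2] gives $\|Z-\mathbb EZ\|_q\le C\sqrt q\,\|v^{1/2}\|_q$, where $v$ is the sum of the squared changes under single flips. Hence
$$\|G_{il}-\mathbb EG_{il}\|_q\le C\varrho\sqrt q\,\|\Lambda\|_q.$$
The same flip bound gives $|\mathbb EY_{kk}G_{kl}|\le2\varrho\,\mathbb E[\Lambda|G_{kl}|]$. Since $G=X+wXYG$, Cauchy–Schwarz gives
$$|\mathbb EG_{il}|\le\mu+C\varrho^2\,\mathbb E\Lambda.$$

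As $n^{2/q}\le C$, we obtain $\|\Lambda\|_q\le C\mu+C\varrho\sqrt q\,\|\Lambda\|_q$. For $\varrho=c/\log n$ this yields $\|\Lambda\|_q\le C\mu$. Cauchy's formula and Minkowski's inequality then give
$$\big\|\max_{i,l}|(N_j)_{il}|\big\|_q\le C\mu\varrho^{-j}.$$
Markov's inequality at $e^{j+2}$ times this bound, summed over $j$, proves (11).

### 5.3. Local spectral measures

Let $\mathsf p,\mathsf d$ be free projections of traces $\phi,\beta$ under a trace $\tau$. By [17, Example 3.6.7], the measure $f\mapsto\tau(\mathsf p f(\mathsf{pdp}))$ has density
$$\frac{\sqrt{(\lambda_+-x)(x-\lambda_-)}}{2\pi x(1-x)}\quad\text{on }[\lambda_-,\lambda_+],$$
together with masses $(\phi-\beta)_+$ at $0$ and $(\phi+\beta-1)_+$ at $1$. Multiply this measure by $(1-x)/(1-\beta)$ and call the result $\sigma$.

By Stieltjes inversion, $g(z)=\int(z-x)^{-1}d\sigma(x)$ is the root vanishing at infinity of
$$(1-\beta)zg^2-(z+\phi-\beta)g+\phi=0.$$
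At $z=\lambda_+$ the root $g_*=g(\lambda_+)$ is double. Thus $g_*^2=\phi/((1-\beta)\lambda_+)$, which is less than $1$ because $\phi+\beta<1$. Evaluating the quadratic at $g=1$ gives
$$\frac\beta{1-\beta}\,\Theta^2=\frac{\lambda_+}{1-\lambda_+},\qquad\text{where }\Theta=\frac1{1-g_*}.\tag{12}$$

Assume (11), and let $k$ be an index with $\xi_k=0$. Let $\sigma_k$ be the spectral measure of $A$ at $u_k$. Its $j$th moment is $(P(DP)^j)_{kk}$.

Following an idea of [10], expand $P(DP)^j$ in $X$ and $Y$, and reduce it using
$$X^2=(1-2\phi)X+\phi(1-\phi)I,\qquad Y^2=(1-2\beta)Y+\beta(1-\beta)I.$$
The result is $s_jI+s_j'Y$ plus a combination of words $Y^eN_lY^{e'}$, with $l\le j$ and $e,e'\in\{0,1\}$. The absolute values of the coefficients sum to at most $C^{j+1}$.

The same expansion holds for $\mathsf p,\mathsf d$. By freeness, the functional $\tau((1-\mathsf d)\,\cdot)/(1-\beta)$ vanishes on each of the corresponding words. Hence $\int x^jd\sigma=s_j-\beta s_j'$. Since $Y_{kk}=-\beta$, (11) gives
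$$\Big|\int x^jd\sigma_k-\int x^jd\sigma\Big|\le\mu(C\log n)^{j+1}\quad\text{for all }j\ge0.\tag{13}$$
For each fixed $j$ the right side tends to zero. Therefore $\lambda_{\max}(A)\ge\lambda_+-o(1)$. This also holds if no $\xi_k$ vanishes, since then $A=I$.

For the upper bound, fix a small $\varepsilon>0$. Put $x_0=\lambda_++2\varepsilon<1$ and $\vartheta=(\log n)^{-2}$. For large $n$, uniformly in $k$,
$$\sigma_k((\lambda_++\varepsilon,1])\le\vartheta,\qquad \int_{[0,\lambda_++\varepsilon]}\frac{d\sigma_k(x)}{x_0-x}\le g_*.\tag{14}$$
The first bound follows from Markov's inequality, (13) with $j=\lceil C_\varepsilon\log\log n\rceil$, and the hypothesis on $\mu$. The second follows from weak convergence, since $g(x_0)<g_*$.

### 5.4. Excluding outliers

Let $p=\lceil(\log n)^{3/2}\rceil$, so that $p\vartheta\to0$. We first deduce from (14) that
$$u_k^*(A+u_ku_k^*)^pu_k\le(\Theta^2+o(1))\,u_k^*A^pu_k+Cx_0^p.\tag{15}$$

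Put $M(w)=\sum_{j\ge0}w^{j+1}\int x^jd\sigma_k$. By Sherman–Morrison, the left side of (15) is the coefficient of $w^{p+1}$ in $(1-M)^{-1}$.

Split $M=M_0+M_1$ according to whether $x\le\lambda_++\varepsilon$ or $x>\lambda_++\varepsilon$. Truncate $M_1$ after degree $p+1$, which does not change that coefficient. Expand
$$(1-M_0-M_1)^{-1}=\sum_{l\ge0}M_1^l(1-M_0)^{-l-1}.$$
All these series have nonnegative coefficients. By (14), $M_0(1/x_0)\le g_*$. So the term $l=0$ contributes at most $\Theta x_0^{p+1}$.

Define $z\ge x_0$ by $\vartheta z^p=\max(u_k^*A^pu_k,\ \vartheta x_0^p)$. By Hölder's inequality and (14), the coefficient of $w^{j+1}$ in $M_1$ is at most $\vartheta z^j$ for $0\le j\le p$. Consequently, for any series $Q$ with nonnegative coefficients, the coefficient of $w^{p+1}$ in $M_1Q$ is at most $\vartheta z^pQ(1/z)$. Also $M_1(1/z)\le(p+1)\vartheta/x_0=o(1)$.

The terms $l\ge1$ therefore contribute at most
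$$\vartheta z^p\sum_{l\ge1}\Theta^{l+1}M_1(1/z)^{l-1}=(\Theta^2+o(1))\,\vartheta z^p.$$
This proves (15).

By independence of the $\xi_k$,
$$\mathbb E\operatorname{tr}A^{p+1}=\frac\beta{1-\beta}\,\mathbb E\sum_k(1-\xi_k)\,u_k^*(A+u_ku_k^*)^pu_k .$$
Each summand is at most $1$, so the event where (11) fails contributes at most $Cne^{-q}\le Cnx_0^p$. On its complement use (15), (12) and $\sum_k(1-\xi_k)u_ku_k^*=I-A$. For large $n$ we get
$$\mathbb E\operatorname{tr}A^{p+1}\le\frac{x_0}{1-x_0}\,\mathbb E\operatorname{tr}[(I-A)A^p]+Cnx_0^p.$$
Rearranging gives $\mathbb E\operatorname{tr}[(A-x_0I)A^p]\le Cnx_0^p$. The eigenvalues below $x_0$ contribute at least $-nx_0^p$ to this trace. Hence
$$\mathbb P\big(\lambda_{\max}(A)\ge x_0+\varepsilon\big)\le\frac{Cn}\varepsilon\Big(\frac{x_0}{x_0+\varepsilon}\Big)^p.$$
This is summable in $n$. Borel–Cantelli, followed by $\varepsilon\to0$, completes the proof. ∎
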